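\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Num}{\operatorname{N}}
\newcommand{\Effbar}{\overline{\operatorname{Eff}}}
\newcommand{\M}[1]{\mathcal{M}_{0,#1}}
\newcommand{\Mbar}[1]{\overline{\mathcal{M}}_{0,#1}}

\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[name=Remark,sibling=theorem,style=definition]{remark}

\title[Cross-ratio fibrations and the effective cone]{Cross-ratio fibrations and the effective cone of the moduli space of pointed rational curves}
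\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mullane's theorem that $\overline{\mathcal{M}}_{0,n}$ has a non-polyhedral pseudo-effective cone whenever $n\geq 8$. Fixing $n-5$ cross-ratios fibres the moduli space in rational surfaces, and two explicit involutions supply infinitely many negative curves on the generic fibre. Each of these curves sweeps out a rigid extremal divisor. The proof works in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

The oldest coordinates on the moduli space $\M{n}$ of $n$ distinct points on a line are cross-ratios. They are well suited to birational geometry, because every cross-ratio is a forgetful map and so is regular on the whole Grothendieck--Knudsen compactification $\Mbar{n}$. Any list of cross-ratios therefore defines a morphism whose image can be found by a calculation in the interior. In this paper we use one such calculation to study the pseudo-effective cone $\Effbar(\Mbar{n})$, the closed cone spanned by the classes of effective divisors.

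For $n\leq5$ the boundary divisors span this cone. For $n=6$ one must add the divisors found by Keel and Vermeire~\cite{Ver}, and Hassett and Tschinkel~\cite{HT} proved that these suffice. Castravet and Tevelev~\cite{CT13} obtained many more extremal rays for larger $n$ from hypertrees. A positive answer to the question of Hu and Keel~\cite{HK}, whether $\Mbar{n}$ is a Mori Dream Space, would have forced the number of extremal rays to be finite. The answer was shown to be negative for $n\geq134$ by Castravet and Tevelev~\cite{CT15}, for $n\geq13$ by Gonz\'alez and Karu~\cite{GK}, and for $n\geq10$ by Hausen, Keicher, and Laface~\cite{HKL}. Castravet, Laface, Tevelev, and Ugaglia~\cite{CLTU} then proved that the cone itself is not polyhedral for $n\geq10$. All four papers work with blow-ups of toric surfaces.

Mullane~\cite{Mul} reached $n\geq8$, over $\CC$, by showing that the cone of moving curves fails to be polyhedral at the class of an isoresidual fibre. His proof uses the multi-scale compactification, connectedness theorems for loci of differentials with residue conditions, a theorem of Debarre, Jiang, and Voisin~\cite{DJV}, and the rank of a $22\times22$ matrix of divisor classes. Braun~\cite{Braun} has since settled the last case by constructing infinitely many rigid extremal divisors on $\Mbar{7}$ in every characteristic, which gives a second proof of Mullane's theorem. He identifies a triple cover of $\Mbar{7}$ birationally with the variety of lines on a singular cubic fourfold, and hence with the Hilbert square of a K3 surface. His divisors come from sections of an elliptic fibration on that surface.

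We give an elementary proof for $n\geq8$ by fibring $\Mbar{n}$ itself in surfaces. It requires no divisor class computations and no analysis of the boundary. The first step is the following form of the covering curve criterion for extremality, as found in Chen and Coskun~\cite[Lemma 4.1]{CC}. Throughout, $\kk$ is an algebraically closed field of any characteristic.

\begin{restatable}{theorem}{criterion}\label{thm:criterion}
Let $f:X\to Y$ be a dominant morphism of smooth projective varieties over $\kk$, and let $K=\kk(Y)$. Suppose that the generic fibre admits a birational $K$-morphism $g:X_K\to S$ to a smooth projective surface over $K$. For an integral curve $C\subset S$ with $C^2<0$, let $D_C$ be the closure in $X$ of the strict transform of $C$. Then $D_C$ is a rigid prime divisor spanning an extremal ray of $\Effbar(X)$, and different curves give different rays.
\end{restatable}

Now fix $n\geq8$ and let $K=\kk(a,b,c,z_9,\dots,z_n)$ be the field of rational functions in $n-5$ variables. Let $S$ be the blow-up of $\PP^1_K\times\PP^1_K$ at the eight points
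\begin{equation}\label{eq:points}
(0,1),\ (0,b),\quad(\infty,c),\ (\infty,bc),\quad(1,0),\ (a,0),\quad(c,\infty),\ (ac,\infty).
\end{equation}
Interpreting the variables as cross-ratios connects this surface to the moduli space.

\begin{restatable}{theorem}{genericfibre}\label{thm:fibre}
There is a dominant morphism $f:\Mbar{n}\to(\PP^1)^{n-5}$ whose generic fibre admits a birational $K$-morphism to $S$.
\end{restatable}

Moving one exceptional curve by the powers of an explicit automorphism gives the next result.

\begin{restatable}{theorem}{negativecurves}\label{thm:curves}
The surface $S$ contains infinitely many curves $C\cong\PP^1_K$ with $C^2=-1$.
\end{restatable}

Together, these three statements give the main theorem.

\begin{restatable}{theorem}{maintheorem}\label{thm:main}
For every $n\geq8$, infinitely many extremal rays of $\Effbar(\Mbar{n})$ are spanned by rigid prime divisors. In particular, this cone is not polyhedral.
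\end{restatable}

\begin{restatable}{corollary}{notMDS}\label{cor:MDS}
None of the spaces $\Mbar{n}$ with $n\geq8$ is a Mori Dream Space.
\end{restatable}

In view of \cite{Mul,Braun}, our contribution is the proof and not the statement. The construction needs four disjoint pairs of marked points, and it does not recover Braun's case $n=7$.

The ingredients have earlier sources. Bruno and Mella~\cite[\S4]{BM} observed that a product of forgetful maps on $\Mbar{8}$ can have elliptic fibres. Gallet, Grasegger, and Schicho~\cite{GGS} (see also \cite[\S2]{GGLS}) regard a pair of marked points as a point of the complex sphere, and the cross-ratio of two pairs as a distance. In that language our two involutions fold a spherical quadrilateral along its diagonals, an operation that goes back, in the plane, to Darboux (see~\cite{Izm}). Their composite is a map of Quispel, Roberts, and Thompson~\cite{QRT}, and such maps are well known to be automorphisms of rational elliptic surfaces~\cite{Dui}. Theorem~\ref{thm:curves} is thus an instance of the classical fact that such a surface can have infinitely many sections. Chen, Mullane, Salter, and Tahar~\cite[\S9]{CMST} use the same fact to show that a certain surface of meromorphic differentials has a non-polyhedral pseudo-effective cone. None of these results is assumed below.

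In \S\ref{sec:coordinates} we choose the cross-ratios and define $f$. In \S\ref{sec:criterion} we prove Theorem~\ref{thm:criterion}. In \S\ref{sec:surface} we obtain $S$ by resolving a pencil, and prove Theorems~\ref{thm:fibre} and~\ref{thm:curves}. In \S\ref{sec:cone} we deduce the main theorem and its corollary.

\section{Cross-ratios and coordinates on moduli space}\label{sec:coordinates}

The space $\Mbar{n}$ is a smooth projective variety, and forgetting marked points defines morphisms between these spaces~\cite{Knu}. For distinct indices, let $[i,j,k,l]$ denote the value at $p_l$ of the coordinate on $\PP^1$ that sends $p_i,p_j,p_k$ to $0,\infty,1$. This function on $\M{n}$ extends to a morphism
\[
[i,j,k,l]:\Mbar{n}\longrightarrow\Mbar{4}\cong\PP^1.
\]

Let $n\geq 8$. Place $p_1,p_2,p_3$ at $0,\infty,1$ and write $z_i=[1,2,3,i]$ for the position of $p_i$, so that the function field of $\Mbar{n}$ is $\kk(z_4,\dots,z_n)$. Set
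\[
c=[1,2,3,4],\quad x=[1,2,3,5],\quad a=[1,2,6,5],\quad y=[3,4,1,7],\quad b=[3,4,8,7].
\]
The coordinate sending $p_3,p_4,p_1$ to $0,\infty,1$ is $h(z)=c(z-1)/(z-c)$, which is its own inverse. We have $a=z_5/z_6$, $y=h(z_7)$ and $b=h(z_7)/h(z_8)$, and therefore
\begin{equation}\label{eq:coordinates}
z_4=c,\qquad z_5=x,\qquad z_6=\frac{x}{a},\qquad z_7=\frac{c(y-1)}{y-c},\qquad z_8=\frac{c(y-b)}{y-bc}.
\end{equation}
So the $n-3$ functions $x,y,a,b,c,z_9,\dots,z_n$ generate the function field, and are algebraically independent. It follows that the morphism
\begin{equation}\label{eq:f}
f=(a,b,c,z_9,\dots,z_n):\Mbar{n}\longrightarrow(\PP^1)^{n-5}
\end{equation}
is dominant, and that its generic fibre is an integral projective surface over $K$ with function field $K(x,y)$.

We need one more cross-ratio,
\[
t=[7,6,8,5]=\frac{(z_5-z_7)(z_6-z_8)}{(z_5-z_6)(z_7-z_8)}.
\]
By \eqref{eq:coordinates}, its four factors are
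\begin{align*}
z_5-z_7&=\frac{xy-cx-cy+c}{y-c}, & z_6-z_8&=\frac{xy-bcx-acy+abc}{a(y-bc)},\\
z_5-z_6&=\frac{(a-1)x}{a}, & z_7-z_8&=\frac{c(1-c)(b-1)y}{(y-c)(y-bc)}.
\end{align*}
Writing $u=c(1-c)(a-1)(b-1)\in K^*$, we obtain
\begin{equation}\label{eq:t}
t=\frac{Q(x,y)}{u\,xy},\qquad Q(x,y)=(xy-cx-cy+c)(xy-bcx-acy+abc).
\end{equation}

\section{Fibrations and extremal divisors}\label{sec:criterion}

Let $X$ be a smooth projective variety and $\Num^1(X)$ its real vector space of numerical divisor classes. We use the standard fact that the cone $\Effbar(X)\subset\Num^1(X)$ contains no line. A nonzero class in this cone spans an \emph{extremal ray} if, whenever it is a sum of two classes of the cone, both are multiples of it. A \emph{polyhedral} cone is one generated by finitely many vectors, so it has finitely many extremal rays. An effective divisor $D$ is \emph{rigid} if $|mD|=\{mD\}$ for all $m\geq1$.

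\criterion*

\begin{proof}
The local rings of $X_K$ are local rings of $X$. Hence $X_K$ is a regular surface, and its integral curves are exactly the generic fibres of the prime divisors of $X$ that dominate $Y$. Since $S$ is normal, $g$ is an isomorphism away from finitely many points of $S$. Thus the strict transform $\widetilde{C}$ maps birationally to $C$, and $D=D_C$ is a prime divisor that determines $C$.

For a line bundle $\mathcal{L}$ on $X$, put $\gamma(\mathcal{L})=\deg_K(\mathcal{L}|_{\widetilde{C}})$. By generic flatness this is the degree of $\mathcal{L}$ on a general closed fibre of $D\to Y$, so $\gamma$ defines a linear form on $\Num^1(X)$. We claim that
\begin{equation}\label{eq:signs}
\gamma(D)<0,\qquad\text{and}\qquad\gamma(D')\geq0\ \text{ for every prime divisor }D'\neq D.
\end{equation}
The second inequality holds because $D'$ does not contain $\widetilde{C}$. For the first, write $g^*C=\widetilde{C}+Z$, where $Z$ is effective and does not contain $\widetilde{C}$. The projection formula gives
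\[
\gamma(D)=\widetilde{C}^2=C^2-Z\cdot\widetilde{C}<0.
\]
By \eqref{eq:signs}, the class $[D]$ is nonzero and no other prime divisor has its class on the same ray. So different curves give different rays.

Consider the linear endomorphism
\[
P(\alpha)=\alpha-\frac{\gamma(\alpha)}{\gamma(D)}\,[D]
\]
of $\Num^1(X)$. It kills $[D]$, and by \eqref{eq:signs} it adds a non-negative multiple of $[D]$ to the class of any other prime divisor. Hence it maps $\Effbar(X)$ into itself. If $[D]=\alpha+\beta$ with $\alpha,\beta\in\Effbar(X)$, then $P(\alpha)+P(\beta)=0$. The cone contains no line, so $P(\alpha)=P(\beta)=0$ and both $\alpha$ and $\beta$ are multiples of $[D]$. This proves extremality.

Finally, every component of a member of $|mD|$ has its class on this extremal ray, and so equals $D$. The member is therefore $mD$, and $D$ is rigid.
\end{proof}

\section{Resolution and automorphisms of the cross-ratio pencil}\label{sec:surface}

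From now on $S$ is the blow-up of $\PP^1_K\times\PP^1_K$, with coordinates $(x,y)$, at the points \eqref{eq:points}. We twice use the usual description of a blow-up as a graph~\cite[\S4.4]{Ful}: if $s_0,s_1$ are nonzero sections of a line bundle on a variety $V$, then the closure in $V\times\PP^1$ of the graph of $s_0/s_1$ is the blow-up of $V$ along the subscheme $s_0=s_1=0$.

\subsection{Resolving the pencil}
The eight points are the base points of the pencil \eqref{eq:t}.

\genericfibre*

\begin{proof}
Regard $Q$ and $u\,xy$ as sections of $\OO(2,2)$ on $\PP^1_K\times\PP^1_K$. The divisor of $u\,xy$ is the sum of the four lines $x=0$, $x=\infty$, $y=0$, $y=\infty$. On these lines $Q$ restricts respectively to
\begin{equation}\label{eq:restrictions}
\begin{gathered}
ac^2(y-1)(y-b),\qquad (y-c)(y-bc),\\
bc^2(x-1)(x-a),\qquad (x-c)(x-ac).
\end{gathered}
\end{equation}
Each restriction has two simple zeros, and none of these lies on two of the lines. So the subscheme $Q=u\,xy=0$ is the reduced set \eqref{eq:points}, and $S$ is the closure in $(\PP^1_K)^3$ of the graph of $Q/(u\,xy)$.

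Let $X_K$ be the generic fibre of the morphism \eqref{eq:f}. Since $x$, $y$ and $t$ are cross-ratios, they define a morphism $(x,y,t):X_K\to(\PP^1_K)^3$. By \eqref{eq:t} it factors through $S$. The resulting morphism $X_K\to S$ is birational because the function field of $X_K$ is $K(x,y)$.
\end{proof}

\subsection{Two involutions}
Define birational involutions of $\PP^1_K\times\PP^1_K$ by
\begin{align*}
\sigma(x,y)&=\Bigl(x,\ \frac{r(x)}{y}\Bigr), & r(x)&=\frac{bc^2(x-1)(x-a)}{(x-c)(x-ac)},\\
\tau(x,y)&=\Bigl(\frac{s(y)}{x},\ y\Bigr), & s(y)&=\frac{ac^2(y-1)(y-b)}{(y-c)(y-bc)}.
\end{align*}
Note that $r(0)=b$ and $r(\infty)=bc^2$.

\begin{lemma}\label{lem:lift}
Both $\sigma$ and $\tau$ lift to automorphisms of $S$.
\end{lemma}

\begin{proof}
Exchanging $(x,a)$ with $(y,b)$ preserves the list \eqref{eq:points} and exchanges $\sigma$ with $\tau$, so it is enough to treat $\sigma$. As $\sigma$ preserves $x$, we may work locally on the $x$-line. Write $S_U$ for the part of $S$ lying over an open subset $U$ of this line.

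First let $U=\PP^1\setminus\{1,a,c,ac\}$. Here $r$ is a unit, so $\sigma$ is an automorphism of $U\times\PP^1$. It exchanges $(0,1)$ with $(0,b)$, and $(\infty,c)$ with $(\infty,bc)$. These are all the points blown up over $U$, so $\sigma$ lifts to $S_U$.

Next let $U$ be a small neighbourhood of $1$ or of $a$. Then $r$ has a single, simple zero on $U$, and the only point blown up over $U$ is cut out by $r=y=0$. Hence $S_U$ is the closure of the graph of $y'=r(x)/y$, that is, the closure of
\[
\{(x,y,y')\mid yy'=r(x)\}\quad\text{in }U\times\PP^1\times\PP^1.
\]
On this surface $\sigma$ is the automorphism exchanging $y$ and $y'$. Near $c$ and $ac$ the same argument applies with $r,y,y'$ replaced by their reciprocals.
\end{proof}

\negativecurves*

\begin{proof}
Let $L\subset S$ be the strict transform of the line $x=0$, identified with $\PP^1_K$ by the coordinate $y$. For general $y$ we have
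\[
(0,y)\overset{\sigma}{\longmapsto}(0,b/y)\overset{\tau}{\longmapsto}(\infty,b/y)\overset{\sigma}{\longmapsto}(\infty,c^2y)\overset{\tau}{\longmapsto}(0,c^2y).
\]
So the automorphism $\varphi=(\tau\sigma)^2$ of $S$ preserves $L$. It acts as $y\mapsto c^2y$ on a dense open subset of $L$, and hence on all of $L$.

The exceptional curve $E$ over $(0,1)$ satisfies $E\cong\PP^1_K$ and $E^2=-1$, and it meets $L$ exactly at $y=1$. Therefore, for each $m\in\ZZ$, the curve $\varphi^m(E)\cong\PP^1_K$ has self-intersection $-1$ and meets $L$ exactly at $y=c^{2m}$. Since $c$ is transcendental over $\kk$, these points are distinct, and so are the curves.
\end{proof}

\begin{remark}
The involutions are read off from the pencil. By \eqref{eq:restrictions}, $r(x)$ is the product of the two roots of $Q-tu\,xy$, viewed as a quadratic in $y$, and $\sigma$ exchanges these roots. In modular terms, $\sigma$ moves the pair $(p_7,p_8)$ to the other position having the same cross-ratios with $(p_3,p_4)$ and with $(p_5,p_6)$. This is the folding mentioned in the introduction.
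\end{remark}

\section{On the extremal rays of \texorpdfstring{$\Effbar(\Mbar{n})$}{the pseudo-effective cone}}\label{sec:cone}

\maintheorem*

\begin{proof}
By Theorem~\ref{thm:fibre}, the hypotheses of Theorem~\ref{thm:criterion} hold for $f:\Mbar{n}\to(\PP^1)^{n-5}$ and the surface $S$. The curves of Theorem~\ref{thm:curves} then give infinitely many rigid prime divisors on $\Mbar{n}$, which span pairwise distinct extremal rays.
\end{proof}

\notMDS*

\begin{proof}
The pseudo-effective cone of a Mori Dream Space is polyhedral~\cite[Proposition 1.11]{HK}, and Theorem~\ref{thm:main} rules this out.
\end{proof}

\end{document}
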